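\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathsf F}
\newcommand{\Lk}{\mathsf L}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubset}
\newcommand{\trans}{\pitchfork}

\title[Frames and hierarchical hyperbolicity]{Hierarchical hyperbolicity of 3--manifold groups and graphs of groups via frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hagen, Russell, Sisto and Spriano determined which closed oriented $3$--manifolds have hierarchically hyperbolic fundamental group, and proved that admissible groups are hierarchically hyperbolic. We extend the first result to all finitely generated $3$--manifold groups and to all groups quasi-isometric to them. We replace the second by a necessary and sufficient condition, valid for every group acting cocompactly on a fine hyperbolic graph with virtually polycyclic stabilisers: the highest abelian subgroups must carry compatible bases. In particular, we determine which high-dimensional graph manifolds have hierarchically hyperbolic fundamental group. All the irreducible ones do.
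\end{abstract}

\maketitle

\section{Introduction}

Behrstock, Hagen and Sisto introduced hierarchically hyperbolic spaces (HHSs) in order to study mapping class groups and cubical groups by common methods \cite{BHS1,BHS2}. A group with an invariant structure of this kind is a \emph{hierarchically hyperbolic group} (HHG). Invariance has strong consequences, such as semihyperbolicity \cite{HHP}. It is also delicate, since it need not pass to a finite-index overgroup \cite{PS}.

Hagen, Russell, Sisto and Spriano \cite{HRSS} proved that a closed oriented $3$--manifold has HHG fundamental group exactly when no prime summand is Nil, Sol, or flat and non-octahedral. Their main step concerns the admissible groups of Croke and Kleiner \cite{CK}. These are graphs of central $\Z$--extensions of hyperbolic groups, with $\Z^2$ edge groups in general position, and they are shown to be HHGs. We remove the hypotheses from both results.

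\begin{thmi}\label{thm:manifolds}
Let $M$ be a connected $3$--manifold, not necessarily closed, compact or orientable, with $\pi_1M$ finitely generated. Then $\pi_1M$ is an HHG if and only if it has no subgroup $\Z^2\rtimes_\varphi\Z$ in which $\varphi$ has order $6$ or infinite order.
\end{thmi}

Although being an HHG is not a quasi-isometry invariant, we can treat the whole quasi-isometry class. It includes the groups of compact $3$--orbifolds that are finitely covered by manifolds. Following \cite{WW}, call a subgroup $A\cong\Z^k$ \emph{highest} if no finite-index subgroup of $A$ lies in a subgroup isomorphic to $\Z^{k+1}$.

\begin{thmi}\label{thm:qi}
Let $G$ be a finitely generated group quasi-isometric to a finitely generated $3$--manifold group. Then $G$ is an HHG if and only if none of the following occurs.
\begin{enumerate}[(a)]
\item $G$ contains $\Z^2\rtimes_\varphi\Z$ with $\varphi$ of infinite order.
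\item Some element normalises a highest subgroup $\Z^2$ and acts on it with order $3$.
\item Some element normalises a subgroup $\Z^3$ and acts on it as $\pm r$, where $r$ is a rotation of order $6$.
\end{enumerate}
\end{thmi}

\subsection{Frames}
Both theorems come from a criterion that has nothing to do with dimension three. A \emph{frame} of a real vector space is a set $\{\pm b_1,\dots,\pm b_k\}$, where $b_1,\dots,b_k$ is a basis. For a finitely generated virtually abelian group $A$, put $V(A)=A_0\otimes\R$, where $A_0$ is any free abelian subgroup of finite index. Say that $A$ is \emph{virtually contained} in $A'$ if $A\cap A'$ has finite index in $A$. In that case $V(A)\subseteq V(A')$ canonically. Conjugation by $g$ induces an isomorphism $g\colon V(A)\to V(gAg^{-1})$.

\begin{defn}\label{def:framing}
A \emph{framing} of a group $G$ is a choice of frame $B(A)\subset V(A)$ for each highest subgroup $A$, subject to the following conditions.
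\begin{enumerate}[(F1)]
\item Every free abelian subgroup of finite rank is virtually contained in a highest one.
\item $B(gAg^{-1})=gB(A)$ for all $g\in G$.
\item If $A,A'$ are highest, then $B(A)$ and $B(A')$ meet $V(A\cap A')$ in the same set, and this set is a frame of $V(A\cap A')$.
\end{enumerate}
\end{defn}

A graph is \emph{fine} if each edge lies in only finitely many circuits of each length \cite{Bow}. In the next theorem, edge stabilisers may be infinite, and the action need not be acylindrical.

\begin{thmi}\label{thm:general}
Suppose that $G$ acts cocompactly on a connected fine hyperbolic graph with virtually polycyclic vertex stabilisers, or that $G$ is hyperbolic relative to finitely many such groups. Then $G$ is an HHG if and only if it has a framing.
\end{thmi}

\begin{cori}\label{cor:gog}
Let $G$ be the fundamental group of a finite graph of groups with virtually polycyclic edge groups. Suppose that each vertex group $G_v$ has a virtually polycyclic normal subgroup $N_v$ such that $G_v/N_v$ is hyperbolic relative to finitely many virtually polycyclic subgroups. Then $G$ is an HHG if and only if it has a framing.
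\end{cori}

No assumption is made on the edge maps, and the kernels $N_v$ need not be central, cyclic or torsion-free. In particular, the corollary covers all finite graphs of finitely generated virtually abelian groups.

The criterion is explicit for the (extended) graph manifolds of Frigerio, Lafont and Sisto \cite{FLS}. Such an $n$--manifold $M$ is made of finitely many pieces $N_i\times T^{n-n_i}$. Here $N_i$ is a complete, non-compact, finite-volume hyperbolic manifold of dimension $n_i\ge2$, whose cusps are toric and have been truncated. Some of the boundary tori are glued in pairs by affine maps. Let $F_i=\pi_1T^{n-n_i}$ be the fibre group of the $i$th piece. The manifold is \emph{irreducible} if, at each gluing torus, the two fibre groups intersect trivially.

\begin{cori}\label{cor:FLS}
The group $\pi_1M$ is an HHG if and only if there are frames $B_i$ of $V(F_i)$ such that, at each gluing torus $T$, the frames coming from the two sides lie in a common frame of $H_1(T;\R)$. In particular, $\pi_1M$ is an HHG whenever $M$ is irreducible, and whenever all the $F_i$ have rank at most $1$.
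\end{cori}

The last statement fails in rank $2$. Let $N$ be a hyperbolic $3$--manifold with three cusps. Glue two copies of $N\times T^2$ along their boundaries so that, at the three tori, the second fibre group meets the first in the spans of $(1,0)$, $(0,1)$ and $(1,1)$. The frame $B_1$ would have to meet all three lines, which is impossible.

\subsection{Comparison with earlier work}
Besides \cite{HRSS}, Theorem~\ref{thm:general} extends the classification of crystallographic HHGs by Petyt and Spriano \cite{PS}. It also extends the criterion of Robbio and Spriano for graphs of hyperbolic groups with two-ended edge groups \cite{RS}. Button \cite{But} and Munro--Petyt \cite{MP} found obstructions for certain graphs of abelian groups.

The necessity of a framing is close to known results. Azuelos and Hagen showed that highest subgroups of HHGs are hierarchically quasiconvex, and deduced restrictions on their point groups \cite[Corollaries 7.8 and 7.9]{AH}. Related obstructions appear in \cite{HM}, and in \cite{CCT} for Coxeter groups. Condition (F3) asks for more than a restriction on each point group. For example, let a free group of rank two act on $\Z^2$ through a rotation of order $3$. In the semidirect product, each highest subgroup has a frame invariant under its commensurator. However, $V(\Z^2)$ has no invariant frame, so there is no framing.

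The main contribution here is the sufficiency of a framing. We do not treat iterated splittings in which an edge group is loxodromic for the previous splitting, as occur in the classification of free-by-cyclic HHGs in \cite{BGGH}. We do not know whether a framing suffices for all such hierarchies.

\subsection{Proof ingredients: holonomy and gates}
We first modify the graph so that a framing restricts to every stabiliser. A frame vector $b$ then propagates over a subgraph $Z_b$, and defines an $\R$--bundle with connection over $Z_b$. Fineness and hyperbolicity bound the holonomy of a loop linearly in its length. An optimisation argument, adapted from the work of Neumann and Reeves on central extensions \cite{NR}, turns this bound into a quasi-line. The idea of using quasi-lines where no action on a line exists comes from \cite{HRSS}.

The other hyperbolic spaces are electrifications of intersections of the subgraphs $Z_b$, and the index set is modelled on that of a right-angled Artin group \cite{BHS1}. Each $Z_b$ is attached to the rest of the graph along cut vertices. This lets us check the HHS axioms directly.

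\subsection{Outline}
Section~\ref{sec:prelim} gives background. Section~\ref{sec:main} states the technical theorem and deduces the results above. Section~\ref{sec:frames} produces frames from an HHG structure. Sections~\ref{sec:lines} and~\ref{sec:axioms} produce an HHG structure from frames.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fine graphs}
Graphs are simplicial, and actions are without inversions unless stated otherwise. Both properties can be arranged by subdividing. A \emph{cell} is a vertex or an edge, and a \emph{circuit} is an embedded cycle. A \emph{block} is a maximal connected subgraph that has no cut vertex of its own. A connected graph is fine if and only if its blocks are, and it is hyperbolic if and only if its blocks are uniformly hyperbolic. The coned-off Cayley graph of a relatively hyperbolic group is fine and hyperbolic.

Call a non-empty connected subgraph $Y$ of a connected graph $Z$ \emph{solid} if it contains every circuit with which it shares an edge. Equivalently, $Y$ contains every embedded path between two of its vertices. In particular, solid subgraphs are convex.

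\begin{lem}[Gates]\label{lem:gates}
Let $Y,Y'\subseteq Z$ be solid.
\begin{enumerate}
\item For each vertex $z$, all paths from $z$ to $Y$ first meet $Y$ at the same vertex $\g_Y(z)$. The map $\g_Y$ is $1$--Lipschitz, and is constant on connected subgraphs disjoint from $Y$.
\item If $Y\cap Y'\neq\emptyset$, then it is solid, and $\g_Y$ maps the vertices of $Y'$ into it. Finitely many pairwise intersecting solid subgraphs have a common vertex.
\item Let $\gamma$ be a geodesic from $u$ to $w$. If $\gamma$ meets $Y$, then $\gamma\cap Y$ runs from $\g_Y(u)$ to $\g_Y(w)$. There is a $1$--Lipschitz retraction $r$ of the vertex set of $Z$ onto that of $\gamma$, such that for every solid $Y$ the set $r(Y)$ is a single vertex or lies in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
A component of $Z-Y$ adjacent to two vertices of $Y$ would give an embedded path between them that leaves $Y$. This proves (1).

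For (2), a path in $Y'$ from $z$ to $Y\cap Y'$ contains $\g_Y(z)$. If $y\in Y_1\cap\dots\cap Y_{k-1}$ and $Y_k$ meets each $Y_i$, then $\g_{Y_k}(y)$ lies in all of them. The last claim follows by induction.

The first part of (3) follows from (1) and convexity. Let $r(z)$ be the vertex of $\gamma$ at distance $\lfloor (w|z)_u\rfloor$ from $u$, where $(w|z)_u$ is the Gromov product. This is a $1$--Lipschitz retraction. Put $p=\g_Y(u)$ and $q=\g_Y(w)$. If $p=q$, then $d(u,z)-d(w,z)$ is constant for $z\in Y$, and hence so is $r(z)$. Otherwise $\gamma$ passes through $p$ and $q$. Then $(w|z)_u=d(u,p)+(q|z)_p$ for $z\in Y$, so $r(z)$ lies between $p$ and $q$.
\end{proof}

We also use the following standard fact.

\begin{lem}\label{lem:angle}
Let $Z$ have $\delta$--slim triangles, with $\delta$ an integer. Suppose that a geodesic $[u,w]$ avoids the vertex $p$. Then the edges at $p$ of any geodesics $[p,u]$ and $[p,w]$ are equal or lie on a circuit of length at most $8\delta+4$.
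\end{lem}

\begin{proof}
Take $u'\in[p,u]$ at distance $\min\{\delta+1,d(p,u)\}$ from $p$, and define $w'$ similarly. Each of $u',w'$ is joined to one of the other two sides by a path of length at most $\delta$ that avoids $p$. If both paths end on $[u,w]$, then their endpoints are at most $4\delta+2$ apart along it. Otherwise, one of them joins $[p,u]$ to $[p,w]$ within distance $2\delta+1$ of $p$. In either case, the neighbours of $p$ on the two geodesics are joined in $Z-p$ by a path of length at most $8\delta+2$.
\end{proof}

Let $G$ act on a connected fine graph $Z$. For $K\le G$, let $Z(K)$ be the subgraph of cells $c$ such that $K$ is virtually contained in the stabiliser $G_c$. It is invariant under the commensurator of $K$.

\begin{lem}\label{lem:fix}
The subgraph $Z(K)$ is empty or solid. Consequently, the edges of a circuit have commensurable stabilisers.
\end{lem}

\begin{proof}
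Two vertices of a fine graph are joined by only finitely many embedded paths of each length \cite[Proposition 2.1]{Bow}. So a group fixing both vertices virtually fixes each such path. For the second claim, take $K$ to be an edge stabiliser.
\end{proof}

\subsection{Frames}

\begin{lem}\label{lem:power}
Suppose that $G$ has a framing. If $t\in G$ commensurates a finitely generated virtually abelian subgroup $H$, then a positive power of $t$ centralises a finite-index subgroup of $H$. Every virtually polycyclic subgroup of $G$ is virtually abelian.
\end{lem}

\begin{proof}
Choose a highest $A$ that virtually contains $H$, and restrict the $\ell^1$--norm defined by $B(A)$ to $V(H)$. The result is independent of $A$ by (F3), so it is $t$--invariant by (F2). Its unit ball is a polytope, so $t$ acts on $V(H)$ with finite order. This gives the first claim.

An infinite virtually polycyclic group has a finite-index subgroup $N\rtimes\langle t\rangle$, with $N$ of smaller Hirsch length. The second claim follows by induction.
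\end{proof}

\begin{defn}
A \emph{framed graph} for $G$ is a connected fine hyperbolic graph $Z$ with a cocompact $G$--action whose stabilisers are finitely generated and virtually abelian, together with a frame $B_c$ of $V(G_c)$ for each cell $c$. We require that $gB_c=B_{gc}$, and that $B_e\subseteq B_z$ whenever $z$ is an endpoint of $e$.
\end{defn}

\subsection{Hierarchically hyperbolic groups}
We use the form of the axioms with coarsely surjective projections; see \cite[Definition 1.1 and Proposition 1.11]{BHS2}.

\begin{defn}\label{def:HHS}
An \emph{HHS structure} on a geodesic space $X$ consists of a constant $E$, a set $\mathfrak S$ of \emph{domains}, and $E$--hyperbolic spaces $\C(U)$ for $U\in\mathfrak S$, with the following data and properties.
\begin{enumerate}[(H1)]
\item There are $(E,E)$--coarsely Lipschitz, $E$--coarsely onto maps $\pi_U\colon X\to\C(U)$ that send points to sets of diameter at most $E$. We write $d_U$ for distances between projections.
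\item There is a partial order $\nest$ with a greatest element, whose chains have length at most $E$. We write $\propnest$ for proper nesting.
\item There is a symmetric relation $\perp$ between incomparable domains, such that $U\nest V\perp W$ implies $U\perp W$. If $U\nest T$, then the domains nested in $T$ and orthogonal to $U$, if there are any, are all nested in a single $W\propnest T$.
\item Write $U\trans V$ if $U,V$ are neither comparable nor orthogonal. If $U\trans V$ or $U\propnest V$, there is a set $\rho^U_V\subset\C(V)$ of diameter at most $E$. If $U\trans V$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le E$ for all $x$. If $U\nest V$, then $d_W(\rho^U_W,\rho^V_W)\le E$ whenever both sets are defined.
\item If $U\propnest W$ and $d_U(x,y)\ge E$, then every geodesic of $\C(W)$ from $\pi_W(x)$ to $\pi_W(y)$ passes within $E$ of $\rho^U_W$.
\item Given $W,x,y$, put $N=Ed_W(x,y)+E$. There are at most $N$ domains $T_i\propnest W$, with $d_W(x,\rho^{T_i}_W)\le N$, such that every $T\propnest W$ with $d_T(x,y)\ge E$ is nested in some $T_i$.
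\item Given pairwise orthogonal $U_j$ and points $p_j\in\C(U_j)$, there is $x$ such that $d_{U_j}(x,p_j)\le E$ for all $j$, and $d_W(x,\rho^{U_j}_W)\le E$ whenever this is defined.
\item A bound on $\sup_Ud_U(x,y)$ gives a bound on $d_X(x,y)$.
\end{enumerate}
A group $G$ is an \emph{HHG} if it acts metrically properly and coboundedly on such a space, compatibly with the structure. This means that $G$ acts cofinitely on $\mathfrak S$ preserving the relations, that it acts on $\bigsqcup_U\C(U)$ by isometries $\C(U)\to\C(gU)$, and that the $\pi_U$ and $\rho^U_V$ are equivariant. One can then take $X=G$.
\end{defn}

Sets of pairwise orthogonal domains have bounded size \cite[Lemma 2.1]{BHS2}. A group hyperbolic relative to HHGs is an HHG \cite[Theorem 9.1]{BHS2}. We also need the following result.

\begin{prop}[{\cite[Proposition 2.17 and its proof]{HRSS}}]\label{prop:hull}
Let $A$ be a free abelian subgroup of finite rank in an HHG $G$. Let $\U(A)$ be the set of domains $U$ with $\pi_U(A)$ unbounded. These domains are pairwise orthogonal, and each such $\pi_U(A)$ is a quasiconvex quasi-line. The projections of $A$ to all other domains have uniformly bounded diameter. For all large $R$, the projections induce a quasi-isometry from the hull
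\[\operatorname{Hull}_R(A)=\{x\in G: d_V(x,A)\le R\text{ for all }V\}\]
to $\prod_{U\in\U(A)}\pi_U(A)$.
\end{prop}

\section{Statements of the main results}\label{sec:main}

\begin{thm}\label{thm:technical}
Let $G$ act cocompactly on a connected fine hyperbolic graph with virtually polycyclic vertex stabilisers. The following are equivalent.
\begin{enumerate}
\item $G$ is an HHG.
\item $G$ has a framing.
\item There is a framed graph for $G$.
\end{enumerate}
The implications $(1)\Rightarrow(2)$ and $(3)\Rightarrow(1)$ hold for every group.
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ are Propositions~\ref{prop:necessary}, \ref{prop:reduce} and~\ref{prop:sufficient}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It remains to show that a framed group $G$ is an HHG if it is hyperbolic relative to groups as in Theorem~\ref{thm:technical}. Let $P$ be a peripheral subgroup. By almost malnormality, an abelian subgroup that virtually contains an infinite subgroup of $P$ lies in $P$. So the framing restricts to $P$, and $P$ is an HHG. Hence so is $G$.
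\end{proof}

The remaining deductions use one construction. Let $G$ act cocompactly on a tree $T$, possibly with inversions. Suppose that each $G_v$ acts cocompactly on a connected fine hyperbolic graph $Z_v$, and that for each edge $e$ at $v$ the group $G_v\cap G_e$ fixes a vertex $z_{v,e}$ of $Z_v$. Make these choices equivariantly, and for each edge $e=vw$ join $z_{v,e}$ to $z_{w,e}$ by a new edge. We call the result the \emph{blow-up} of $T$. Its blocks are the new edges and the blocks of the $Z_v$. It is therefore connected, fine, hyperbolic and cocompact.

\begin{proof}[Proof of Corollary~\ref{cor:gog}]
The image in $G_v/N_v$ of an incident edge group has no non-abelian free subgroup. It is therefore finite, parabolic, or contained in the maximal virtually cyclic subgroup of a loxodromic element. Subgroups of the last kind can be added to the peripheral structure \cite[Corollary 1.7]{Osi}, as can finite subgroups.

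After finitely many additions, every incident edge group fixes a vertex of the coned-off Cayley graph $Z_v$ of $G_v/N_v$. The blow-up of the Bass--Serre tree has virtually polycyclic stabilisers, so Theorem~\ref{thm:technical} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FLS}]
Blow up the Bass--Serre tree using the Cayley graphs of the groups $\pi_1N_i$, coned off along the cusp subgroups. The cone vertices and the new edges are stabilised by conjugates of the groups $\Z^{n-1}$ of the boundary tori of the pieces. All other cells are stabilised by conjugates of the $F_i$.

Suppose that frames $B_i$ are given. Assign them to the cells of the second kind, and assign frames extending them to the cells of the first kind. Since $F_i$ is central in the group of its piece, this can be done equivariantly. We obtain a framed graph.

Conversely, suppose that $\pi_1M$ has a framing. Let $W$ be the stabiliser of a cone vertex. The $F_i$ have smaller rank than $W$, so by Lemma~\ref{lem:fix} the subgraph $Z(W)$ is a single vertex or a single new edge. Any abelian group that virtually contains $W$ preserves $Z(W)$, so $W$ is highest. Any two distinct such subgroups from the same copy of the $i$th piece intersect in its fibre group. Now (F2) and (F3) give the frames $B_i$.

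If $M$ is irreducible, any frames $B_i$ will do. If the ranks are at most $1$, take the generators of the $F_i$. At each gluing torus they are primitive, so they are independent or agree up to sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qi}]
By the compact core theorem \cite{Sco} and quasi-isometric rigidity \cite[Theorem 1.2]{HL}, $G$ has a finite-index subgroup $\pi_1M$ with $M$ a compact $3$--manifold. We may take $M$ orientable. In particular, $G$ contains no $\Z^4$.

Suppose that $G$ is an HHG, so that it has a framing. Lemma~\ref{lem:power} excludes (a). The symmetry group of a planar frame has order $8$, which excludes (b). The symmetry group of a frame in $\R^3$ is the product of $\{\pm I\}$ with the rotation group of the cube. The latter has no element of order $6$, which excludes (c).

Now suppose that none of (a)--(c) occurs. By geometrisation and the combination theorem for relatively hyperbolic groups (\cite[Theorem 0.1]{Dah}; see also \cite[Corollary E]{BW}), $\pi_1M$ is hyperbolic relative to finitely many subgroups of the following kinds:
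\begin{enumerate}[(i)]
\item virtually $\Z^2$ groups, and groups of closed flat, Nil or Sol manifolds;
\item groups of Seifert manifolds with hyperbolic base orbifold;
\item groups of non-geometric graph manifolds with empty or toroidal boundary.
\end{enumerate}
None of these is non-trivially relatively hyperbolic \cite{BDM}. Hence, by \cite[Theorems 4.1 and 4.8]{BDM}, $G$ is hyperbolic relative to finitely many subgroups $P$, each containing one of the above with finite index. It suffices to find a framed graph for each $P$.

\textbf{Type (i).} Nil and Sol manifolds are finitely covered by torus bundles with monodromy of infinite order. As (a) fails, $P$ has a finite-index normal subgroup $A\cong\Z^2$ or $\Z^3$. By almost malnormality, $A$ is highest in $G$. Let $\Gamma$ be the finite image of $P$ in $GL(A)$.

In rank $2$, the group $\Gamma$ has no element of order $3$, so it is conjugate into the symmetry group of a square. In rank $3$, the group $\{(\det g)g:g\in\Gamma\}$ is a crystallographic rotation group with no element of order $6$. All such groups are conjugate into the rotation group of the cube. In both cases $P$ preserves a frame of $V(A)$, so a single vertex is a framed graph for $P$.

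\textbf{Type (ii).} Some finite-index normal subgroup of $P$ is the group of an oriented circle bundle over an oriented hyperbolic surface. Its centre $\langle f\rangle$ is normal in $P$, with hyperbolic quotient. Take a Cayley graph of the quotient, and give every cell the frame $\{\pm f\}$.

\textbf{Type (iii).} Some finite-index normal subgroup $P_0$ of $P$ is the group of a graph manifold whose pieces are products $\Sigma_v\times S^1$, with $\Sigma_v$ an oriented surface of negative Euler characteristic \cite[Lemma 2.1]{KL}. Let $T$ be its Bass--Serre tree, and let $f_v$ generate the centre of the stabiliser of $v$ in $P_0$. For adjacent $v,w$, the elements $f_v,f_w$ are independent.

A non-trivial power of $f_v$ fixes exactly the star of $v$. Every other non-trivial element of $P_0$ fixes at most an edge and has abelian centraliser. So the vertex stabilisers are exactly the non-abelian centralisers of non-trivial elements. Two vertices are adjacent exactly when their stabilisers intersect in $\Z^2$. Therefore $P$ acts on $T$ by conjugation, possibly with inversions, and it permutes the pairs $\{\pm f_v\}$.

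The group $P_v/\langle f_v\rangle$ is virtually free. The stabilisers of the edges at $v$ map to an almost malnormal family of virtually cyclic subgroups, so it is hyperbolic relative to them \cite[Theorem 7.11]{Bow}. Blow up $T$ using the coned-off Cayley graphs $Z_v$. Give the frame $\{\pm f_v,\pm f_w\}$ to the new edge over $vw$ and to its endpoints. Give the frame $\{\pm f_v\}$ to all other cells of $Z_v$. After subdivision, this is a framed graph for $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}]
If $\varphi$ has order $6$, then the stable letter $t$ of $\Z^2\rtimes_\varphi\Z$ acts on $\Z^2\times\langle t^6\rangle$ as in (c). By Theorem~\ref{thm:qi}, it remains to produce such a subgroup when (b) or (c) holds for $\pi_1M$.

Let $g$ normalise $A$ as in (b) or (c). A power of $g$ centralises the highest subgroup $A$, so $g^k\in A$ for some $k>0$. Thus $K=\langle A,g\rangle$ is virtually $A$. The group of the orientation cover of $M$ is a free product of finite groups and torsion-free groups, by the compact core theorem and the prime decomposition. Its intersection with $K$ is one-ended, and hence torsion-free. So the torsion elements of $K$ have order at most $2$. The action of $g$ on $A$ has order divisible by $3$, so $g$ has infinite order.

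Thus $g^k$ is a non-zero vector of $A$ fixed by $g$. This rules out (b) and the case $-r$ of (c), so $g$ acts as a rotation of order $6$. Let $A_0\cong\Z^2$ be the intersection of $A$ with the plane of rotation. It has no non-zero vector fixed by $g$, so $A_0\cap\langle g\rangle$ is trivial. Then $A_0\rtimes\langle g\rangle$ is the required subgroup.
\end{proof}

\section{Frames from hierarchically hyperbolic structures}\label{sec:frames}

\subsection{Framing the group}
The first claim in the next proof is a form of \cite[Corollary 7.8]{AH}, and the second is an instance of \cite[Lemma 3.8]{HM}. We include short arguments for both.

\begin{prop}\label{prop:necessary}
Every HHG has a framing.
\end{prop}

\begin{proof}
Let $A$ be a free abelian subgroup of finite rank. After passing to a finite-index subgroup, we may assume that $A$ fixes each $U\in\U(A)$ and both ends of each quasi-line $\pi_U(A)$. The centraliser of $A$ permutes these domains and ends. Let $C$ be its finite-index subgroup fixing all of them.

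For $U\in\U(A)$, an end of $\pi_U(A)$ gives a homogeneous Busemann quasimorphism $\beta_U\colon C\to\R$; see \cite[Section 3]{CCMT}. The number $|\beta_U(g)|$ is the stable translation length of $g$ on $\C(U)$. The number $|\beta_U(g)-\beta_U(g')|$ agrees with $d_U(g,g')$ up to bounded error. Put $\beta=(\beta_U)\colon C\to\R^{\U(A)}$. This map is a homomorphism on each abelian subgroup.

By (H8) and Proposition~\ref{prop:hull}, the restriction $\beta|_A$ is proper. It therefore extends to an injective linear map $\beta_A\colon V(A)\to\R^{\U(A)}$, which is canonical up to the signs of the coordinates. In particular the rank of $A$ is uniformly bounded, which gives (F1).

Call $A$ \emph{convex} if $\beta_A$ is onto. By Proposition~\ref{prop:hull}, this holds if and only if $A$ is coarsely dense in $\operatorname{Hull}_R(A)$ for all large $R$. In that case, let $B(A)$ be the preimage of the standard frame. This assignment is equivariant.

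If $H\le A$ are both convex, then $B(H)\subseteq B(A)$. Indeed, $\U(H)\subseteq\U(A)$, the coordinates of $\beta_A|_{V(H)}$ indexed by $\U(H)$ are those of $\beta_H$ up to sign, and the other coordinates vanish. So (F2) and (F3) follow from two claims.

\textbf{Highest subgroups are convex.} Fix $a\in A$ and let $x$ vary in $\operatorname{Hull}_R(A)$. For $U\in\U(A)$, the distance $d_U(x,ax)$ is bounded, because $d_U(a',aa')=d_U(1,a)$ for all $a'\in A$. For the other domains it is uniformly bounded, because the hull is $A$--invariant and has uniformly bounded projections there. By (H8), $x^{-1}ax$ takes only finitely many values.

Applying this to generators of $A$ shows that the hull lies in finitely many right cosets of $C$. Hence $\beta(C)$ is coarsely dense in $\R^{\U(A)}$. If $\beta_A$ is not onto, choose $g\in C$ with $\beta(g)$ outside its image. Then $\langle A,g\rangle$ is abelian of larger rank, so $A$ is not highest.

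\textbf{Intersections of two convex subgroups are convex.} The set $\operatorname{Hull}_R(A\cap A')$ lies in both $\operatorname{Hull}_R(A)$ and $\operatorname{Hull}_R(A')$, and hence in bounded neighbourhoods of both $A$ and $A'$. In a finitely generated group, the intersection of such neighbourhoods lies in a bounded neighbourhood of $A\cap A'$.
\end{proof}

\subsection{Framing the graph}
A framing need not restrict to the stabilisers of a given action, so we first change the graph.

\begin{prop}\label{prop:reduce}
If $G$ is as in Theorem~\ref{thm:technical} and has a framing, then there is a framed graph for $G$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:power}, the vertex stabilisers are virtually abelian. Among the cocompact actions of $G$ on connected fine hyperbolic graphs with finitely generated virtually abelian stabilisers, choose one, on $Z$, with the fewest orbits of edges.

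We show that each $G_c$ is commensurable with $A\cap A'$ for some highest subgroups $A,A'$, possibly equal. This suffices. Indeed, put $B_c=B(A)\cap V(G_c)$. By (F3), this is a frame, and it is unchanged if $A$ is replaced by any highest subgroup that virtually contains $G_c$. Hence $B_e\subseteq B_z$ for $z\in e$, and (F2) gives equivariance.

Let $z$ be a vertex. If $G_z$ is not commensurable with the stabiliser of an incident edge, then $Z(G_z)=\{z\}$. A highest subgroup that virtually contains $G_z$ then fixes $z$, and so is commensurable with $G_z$. It is therefore enough to treat edges.

Let $H=G_e$. Consider the edges whose stabilisers are commensurable with $H$, and let $Y$ be the component of their union that contains $e$. It is solid by Lemma~\ref{lem:fix}. A translate of $Y$ that shares an edge with $Y$ equals $Y$. So the stabiliser $G_Y$ acts cocompactly on $Y$, and it commensurates $H$.

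Call a vertex $z\in Y$ \emph{large} if $G_z$ has greater rank than $H$, and \emph{small} otherwise. A small vertex has finite valence in $Y$. It lies in no other translate of $Y$, since an edge of such a translate at this vertex would have stabiliser commensurable with $H$.

The subgraph $GY$ is a union of blocks. Collapsing each of its components to a point gives a graph whose blocks are the remaining blocks of $Z$. That graph is fine and hyperbolic, and it has fewer orbits of edges. By minimality,
\begin{equation}\label{eq:minimal}
\parbox{0.8\textwidth}{the stabiliser of the component of $GY$ containing $Y$ is not a finitely generated virtually abelian group.}
\end{equation}

\textbf{Case 1: $Y$ has distinct large vertices $z,z'$.} Choose highest subgroups $A,A'$ that virtually contain $G_z,G_{z'}$, respectively. They preserve $Z(G_z)$ and $Z(G_{z'})$, respectively. These two subgraphs are solid and contain no edge of $Y$, so they meet $Y$ exactly in $z$ and in $z'$. By Lemma~\ref{lem:gates}(2), they are disjoint, and the gate of each in the other is $z$ or $z'$.

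Thus $A\cap A'$ fixes $z$ and $z'$. By Lemma~\ref{lem:fix} it virtually fixes an edge of $Y$, so it is virtually contained in $H$. Since it also virtually contains $H$, we are done.

\textbf{Case 2: $Y$ has exactly one large vertex $z$.} Distinct translates of $Y$ can meet only at their large vertices. So the component of $GY$ containing $Y$ is $G_zY$, and its stabiliser is $G_z$. This contradicts \eqref{eq:minimal}.

\textbf{Case 3: $Y$ has no large vertex.} Then $Y$ is locally finite and is a component of $GY$. Its vertex stabilisers are commensurable with $H$. By \eqref{eq:minimal}, $Y$ is infinite, so $G_Y$ contains a loxodromic element $t$ \cite[Section 3]{CCMT}. By Lemma~\ref{lem:power}, after replacing $t$ by a power, we may assume that it centralises a finite-index free abelian subgroup $H_0\le H$.

If $Y$ were a quasi-line, then $\langle H_0,t\rangle$ would have finite index in $G_Y$, contrary to \eqref{eq:minimal}. So $G_Y$ contains a loxodromic element $t'$ with a different pair of endpoints. After passing to a power and shrinking $H_0$, we may assume that $t'$ also centralises $H_0$. Choose highest subgroups $A,A'$ that virtually contain $\langle H_0,t\rangle$ and $\langle H_0,t'\rangle$, respectively.

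Each $a\in A$ commutes with some $t^k$, where $k>0$, so $t^k$ preserves $aY$. If $aY\ne Y$, then the two are disjoint and $t^k$ fixes the vertex $\g_Y(aY)$, which is impossible. So $A$ preserves $Y$, and it fixes both endpoints of $t$. The same holds for $A'$ and $t'$. Therefore $A\cap A'$ fixes at least three points of $\partial Y$. Its orbits in $Y$ are then bounded, and hence finite. So $A\cap A'$ is commensurable with $H$.
\end{proof}

\section{Quasi-lines from holonomy}\label{sec:lines}

For the rest of the paper, $Z$ is a framed graph for $G$. We write $V_c=V(G_c)$, and let $n$ be the largest dimension of these spaces. All constants depend only on the framed graph and the model space chosen below. We will use repeatedly that $Z$ has finitely many orbits of circuits of each length.

\subsection{The model space}
By Bieberbach's theorem, each $G_c$ acts properly and cocompactly on an affine space $X_c$ over $V_c$. A finite-index free abelian subgroup acts by its natural translations, and the linear part of the action is conjugation. Choose these spaces equivariantly in $c$.

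Let $z\in e$. The affine maps $X_e\to X_z$ whose linear part is the inclusion form an affine space, on which $G_e$ acts through a finite group. This action has a fixed point. We thus obtain an equivariant family of affine embeddings $\iota_{e,z}\colon X_e\to X_z$. Write $X_{e,z}$ for the image, which is parallel to the span of $B_e$.

Let $X$ be the graph with vertex set $\bigsqcup_zX_z$ and two kinds of edges. Join two points of $X_z$ if their $\ell^\infty$--distance, with respect to $B_z$, is at most $1$. For each edge $e=zz'$ and each $\xi\in X_e$, join $\iota_{e,z}(\xi)$ to $\iota_{e,z'}(\xi)$. We work only with vertices of $X$, and write $\bar x=z$ when $x\in X_z$.

\begin{lem}\label{lem:geometric}
The group $G$ acts metrically properly and coboundedly on the connected graph $X$.
\end{lem}

\begin{proof}
Only properness needs comment. The group $G_z$ acts properly on $X_z$ and has finitely many orbits of edges at $z$, and $G_e$ acts cocompactly on $X_{e,z}$. So a bounded subset of $X_z$ meets $X_{e,z}$ for only finitely many $e$. By induction on the radius, each ball in $X$ lies in a finite union of bounded subsets of the affine spaces $X_z$. Properness now follows from that of the actions on these spaces.
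\end{proof}

\subsection{Directions}
For each edge $e=zz'$, identify the two copies of $B_e$ in $B_z$ and $B_{z'}$. Consider the equivalence relation that this generates on $\bigsqcup_z B_z$. The \emph{support} $Z_b$ of a class $b$ is the connected subgraph of cells whose frames contain a representative of $b$.

By Lemma~\ref{lem:fix}, the pointwise stabiliser $H$ of a circuit has finite index in the stabiliser of each of its edges. These edges therefore have the same vector space $V(H)$, and the same frame. It follows that $Z_b$ is solid, and that a vector carried around a circuit returns to itself. Every closed path can be reduced to a point by deleting circuits and backtracks. So $b$ has exactly one representative in $B_z$ for each $z\in Z_b$.

Let $b^*$ be the corresponding coordinate functional on $V_z$. If $e$ is an edge at $z$, then $b^*$ restricts to the coordinate functional on $V_e$ when $e\subset Z_b$. It vanishes on $V_e$ otherwise. Put $P_b=\bigcup_{z\in Z_b}X_z$.

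\begin{prop}\label{prop:height}
There are a constant $D$ and antisymmetric functions $\phi_b\colon P_b\times P_b\to\R$ with the following properties.
\begin{enumerate}
\item $\phi_{gb}(gx,gy)=\phi_b(x,y)$ and $\phi_{-b}=-\phi_b$.
\item If $\bar x=\bar y$, then $\phi_b(x,y)=b^*(y-x)$.
\item If $x,y$ are adjacent in $X$, then $|\phi_b(x,y)|\le D$.
\item $|\phi_b(x,y)+\phi_b(y,w)-\phi_b(x,w)|\le D$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $z\in Z_b$, choose an affine function $\lambda_z\colon X_z\to\R$ with linear part $b^*$. For an oriented edge $e$ of $Z_b$ from $z$ to $z'$, the function $\lambda_{z'}\iota_{e,z'}-\lambda_z\iota_{e,z}$ is a constant $\omega(e)$. Extend $\omega$ additively to paths. For a path $\gamma$ in $Z_b$ from $\bar x$ to $\bar y$, put
\[h_\gamma(x,y)=\lambda_{\bar y}(y)-\lambda_{\bar x}(x)-\omega(\gamma).\]
This does not depend on the choice of the $\lambda_z$, so it is $G$--equivariant. It is additive under concatenation, and it changes sign when either the path or $b$ is reversed.

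The graph $Z_b$ is convex in $Z$, and hence uniformly hyperbolic. By the linear isoperimetric inequality, a closed path $\gamma$ in $Z_b$ is, as a $1$--cycle, a sum of $O(|\gamma|)$ circuits of bounded length in $Z_b$. There are finitely many orbits of pairs consisting of such a circuit and a class $b$ supported on it. So there is $K\ge1$, independent of $b$, such that
\begin{equation}\label{eq:holonomy}
|\omega(\gamma)|\le K|\gamma|\qquad\text{for all closed paths }\gamma\text{ in }Z_b.
\end{equation}
Define
\[m(x,y)=\inf_\gamma\bigl(h_\gamma(x,y)+2K|\gamma|\bigr),\qquad \phi_b(x,y)=\tfrac12\bigl(m(x,y)-m(y,x)\bigr).\]
The infimum is finite by \eqref{eq:holonomy}. Replacing $b$ by $-b$ exchanges $m(x,y)$ and $m(y,x)$, and (1) follows. If $\bar x=\bar y$, then the constant path realises the infimum, which gives (2). Concatenating paths gives $m(x,w)\le m(x,y)+m(y,w)$.

If $x,y$ are joined by an edge of $X$ lying over an edge $e$ of $Z$, then $e\subset Z_b$ and $h_e(x,y)=0$. So $m(x,y)$ and $m(y,x)$ are at most $2K$. Their sum is at least $m(x,x)=0$, so $|\phi_b(x,y)|\le2K$. Together with (2), this gives (3).

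Call a path \emph{efficient} if it realises the infimum up to an error of $K$. Let $\eta$ be a subpath of an efficient path, with endpoints at distance $d$. By \eqref{eq:holonomy}, replacing $\eta$ with a geodesic changes the quantity being minimised by at most
\[K(|\eta|+d)-2K(|\eta|-d)=K(3d-|\eta|).\]
Hence $|\eta|\le3d+1$, so efficient paths are uniform quasigeodesics.

By hyperbolicity, there is then a uniform $R$ with the following property. Given $x_1,x_2,x_3\in P_b$, there is $y\in P_b$ such that $\bar y$ lies within $R$ of every efficient path from $\bar x_i$ to $\bar x_j$, for all $i\ne j$. Insert into such a path a detour to $\bar y$ and back along the same route. This does not change $h$, so
\[0\le m(x_i,y)+m(y,x_j)-m(x_i,x_j)\le K+4KR.\]
Therefore $\phi_b(x_i,x_j)$ is uniformly close to $\phi_b(x_i,y)-\phi_b(x_j,y)$. Summing around the triangle gives (4).
\end{proof}

A \emph{direction} is a pair of classes $\{\pm b\}$, which we denote simply by $b$. Let $\C(b)$ be the graph with vertex set $P_b$, in which distinct $x,y$ are adjacent if $|\phi_b(x,y)|\le D+1$. Each $g\in G$ induces an isomorphism $\C(b)\to\C(gb)$.

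Fix $x_0\in P_b$. The function $\phi_b(x_0,\cdot)$ maps $P_b$ onto $\R$. Its values at adjacent vertices of $\C(b)$ differ by at most $2D+1$. Distinct vertices whose values differ by at most $1$ are adjacent. So $\C(b)$ is a uniform quasi-line, and its metric is uniformly quasi-isometric to $|\phi_b|$.

\section{Verification of the HHS axioms}\label{sec:axioms}

\begin{prop}\label{prop:sufficient}
A group with a framed graph is an HHG.
\end{prop}

We construct an HHS structure on $X$ that is equivariant by definition and has finitely many orbits of domains. The proposition then follows from Lemma~\ref{lem:geometric}. At the end, $E$ is chosen larger than all the uniform bounds below.

\subsection{Domains and the combinatorial conditions}
A \emph{simplex} is a finite set $\sigma$ of directions such that $Z_\sigma=\bigcap_{b\in\sigma}Z_b$ is non-empty. We allow the empty simplex, with $Z_\emptyset=Z$. Each $Z_\sigma$ is solid, and we write $\g_\sigma$ for its gate map. By Lemma~\ref{lem:gates}(2), a finite set of directions is a simplex if each pair in it is. Simplices have at most $n$ elements and fall into finitely many orbits. Write $\sigma*\tau$ to mean that $\sigma$ and $\tau$ are disjoint and their union is a simplex.

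The index set has a domain $\Lk_\sigma$ for each simplex $\sigma$, and a domain $\F_\sigma$ for each non-empty simplex $\sigma$. The \emph{support} $Z_U$ of either domain $U$ is $Z_\sigma$. We identify $\F_{\{b\}}$ with $b$. The relations are as follows, and there are no other nestings or orthogonalities:
\begin{align*}
\F_\tau\nest\F_\sigma&\iff\tau\subseteq\sigma, & \F_\tau\perp\F_\sigma&\iff\tau*\sigma,\\
\F_\tau\nest\Lk_\sigma&\iff\tau*\sigma, & \F_\tau\perp\Lk_\sigma&\iff\tau\subseteq\sigma,\\
\Lk_\tau\nest\Lk_\sigma&\iff\tau\supseteq\sigma.
\end{align*}
Nested or orthogonal domains have intersecting supports. A direction $b$ is transverse to $U$ exactly when $Z_b\cap Z_U=\emptyset$.

Axiom (H2) holds, with greatest element $\Lk_\emptyset$. The first part of (H3) is immediate from the table. For the second part, the pairs $U\propnest T$ and the required domains $W$ are
\[(U,T,W)=(\F_\tau,\F_\sigma,\F_{\sigma-\tau}),\quad(\Lk_\tau,\Lk_\sigma,\F_{\tau-\sigma}),\quad(\F_\tau,\Lk_\sigma,\Lk_{\sigma\cup\tau}).\]
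The last case uses the fact that simplices are detected by pairs.

\subsection{Hyperbolic spaces and projections}
If $|\sigma|\ge2$, let $\C(\F_\sigma)$ be a point.

Let $\C(\Lk_\sigma)$ be obtained from $Z_\sigma$ by joining any two vertices that lie in a common $Z_{\sigma\cup\{c\}}$, where $c\notin\sigma$. We are electrifying convex subgraphs of a uniformly hyperbolic graph. So by \cite[Section 2]{KR}, the graph $\C(\Lk_\sigma)$ is uniformly hyperbolic. Moreover, its geodesics are uniformly Hausdorff-close, in its own metric, to the geodesics of $Z_\sigma$ with the same endpoints. Put $\pi_{\Lk_\sigma}(x)=\g_\sigma(\bar x)$.

For a direction $b$, we use the quasi-line $\C(b)$. If $x\in P_b$, put $\pi_b(x)=x$. Otherwise let $p=\g_b(\bar x)$, and let $\pi_b(x)$ be the union of the sets $X_{e,p}$ over the last edges $e$ of all geodesics from $\bar x$ to $p$.

\begin{lem}\label{lem:miss}
If a geodesic of $Z$ from $\bar x$ to $\bar y$ is disjoint from $Z_U$, then $\pi_U(x)\cup\pi_U(y)$ has uniformly bounded diameter. Moreover, \textup{(H1)} holds.
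\end{lem}

\begin{proof}
The vertices $\bar x$ and $\bar y$ have the same gate $p$ in $Z_U$. This proves the first claim unless $U$ is a direction $b$. In that case, the edges $e$ that define $\pi_b(x)$ and $\pi_b(y)$ do not lie in $Z_b$. So the $b$--coordinate is constant on each $X_{e,p}$. By Lemma~\ref{lem:angle}, any two of these edges lie on a circuit of bounded length. There are finitely many orbits of such pairs of edges at a vertex, so the coordinates differ by a bounded amount. Proposition~\ref{prop:height}(2) now gives the claim. Taking $x=y$ bounds the diameter of $\pi_b(x)$.

All the projections are onto the vertex sets, and $\pi_{\Lk_\sigma}$ is $1$--Lipschitz. To see that $\pi_b$ is coarsely Lipschitz, let $x,y$ be adjacent. If both lie in $P_b$, use Proposition~\ref{prop:height}(3). If neither does, use the first claim. If only $x$ does, then $x\in\pi_b(y)$.
\end{proof}

\subsection{Consistency and realisation}
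For $U\trans V$ or $U\propnest V$, put
\[\rho^U_V=\pi_V\bigl(\{x:\bar x\in Z_U\}\bigr).\]

\begin{lem}
Axioms \textup{(H4)} and \textup{(H7)} hold.
\end{lem}

\begin{proof}
We first bound the diameter of $\rho^U_V$. If $Z_U\cap Z_V=\emptyset$, the bound follows from Lemma~\ref{lem:miss} and the convexity of $Z_U$. This covers the case where $V$ is a direction. It remains to consider $V=\Lk_\sigma$ and $U\in\{\F_\tau,\Lk_\tau\}$, with intersecting supports. Here $\tau\not\subseteq\sigma$, and $\rho^U_V$ is the vertex set of $Z_{\sigma\cup\tau}$. It has diameter at most $1$ in $\C(\Lk_\sigma)$.

If $U\nest V$, then the supports intersect, so $\rho^U_W$ and $\rho^V_W$ intersect whenever both are defined.

Now let $U\trans V$ and $x\in X$. We may assume that neither domain is an $\F_\sigma$ with $|\sigma|\ge2$. Take a shortest path from $\bar x$ to $Z_U\cup Z_V$, and suppose without loss of generality that it ends at $q\in Z_U$. If $q\notin Z_V$, then the path misses $Z_V$, and $\pi_V(x)$ is close to $\rho^U_V$ by Lemma~\ref{lem:miss}. If $q\in Z_V$, then the supports intersect, so $V$ is not a direction. In that case $\pi_V(x)=q\in\rho^U_V$. This proves (H4).

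For (H7), a pairwise orthogonal family consists of domains $\F_{\tau_j}$, where the $\tau_j$ are disjoint and their union is a simplex $\tau$, together with at most one $\Lk_\sigma$, where $\sigma\supseteq\tau$. If $\Lk_\sigma$ occurs, let $z$ be a vertex of $Z_\sigma$ nearest to the prescribed point. Otherwise let $z$ be any vertex of $Z_\tau$.

The coordinates $b^*$ on $X_z$, for $b\in\tau$, can be chosen independently. By Proposition~\ref{prop:height}(2) and (4), some $x\in X_z$ is therefore uniformly close to each prescribed point in the relevant $\C(b)$. Since $z$ lies in every $Z_{U_j}$, we also have $\pi_W(x)\subseteq\rho^{U_j}_W$ whenever the latter is defined.
\end{proof}

\subsection{Bounded geodesic image, large links and uniqueness}

\begin{lem}\label{lem:cover}
Let $\gamma$ be a geodesic of $Z_\sigma$ from $u$ to $w$, and let $d$ be the distance from $u$ to $w$ in $\C(\Lk_\sigma)$. There are vertices $u=r_0,\dots,r_d=w$ of $\gamma$ such that each subpath between $r_{i-1}$ and $r_i$ has length at most $1$ or lies in some $Z_{\sigma\cup\{c\}}$ with $c\notin\sigma$.
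\end{lem}

\begin{proof}
Apply the retraction of Lemma~\ref{lem:gates}(3) to the vertices of a geodesic of $\C(\Lk_\sigma)$.
\end{proof}

\begin{lem}
Axioms \textup{(H5)} and \textup{(H6)} hold.
\end{lem}

\begin{proof}
Suppose first that $W=\F_\sigma$. Then fewer than $2^n$ domains are properly nested in $W$, and $\C(W)$ is a point if there are any. Both axioms are trivial in this case.

So let $W=\Lk_\sigma$. Let $\gamma$ be a geodesic of $Z$ from $u=\g_\sigma(\bar x)$ to $w=\g_\sigma(\bar y)$, and let $T\propnest W$.

Suppose that $\gamma$ misses $Z_T$. Every vertex on a geodesic from $\bar x$ to $u$ has gate $u$ in $Z_\sigma$. Since $Z_T$ meets $Z_\sigma$, we have $\g_\sigma(Z_T)\subseteq Z_T$. As $u\notin Z_T$, that geodesic also misses $Z_T$. The same holds for a geodesic from $w$ to $\bar y$. Three applications of Lemma~\ref{lem:miss} then bound $d_T(x,y)$.

So if $d_T(x,y)\ge E$, then $\gamma$ meets $Z_T$, and hence meets $\rho^T_W$. Since $\gamma$ is uniformly close to every geodesic of $\C(W)$ from $u$ to $w$, this proves (H5).

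For (H6), take $r_0,\dots,r_d$ from Lemma~\ref{lem:cover}. List all domains properly nested in $W$ whose support contains some $r_i$. There are at most $2^{n+1}(d+1)$ of them, and their $\rho$--sets lie within $d$ of $u$ in $\C(W)$.

Suppose that $T\propnest W$ is not on the list and that $d_T(x,y)\ge E$. Then $\gamma\cap Z_T$ is a non-empty subpath containing no $r_i$. So it lies strictly between $r_{i-1}$ and $r_i$ for some $i$, and hence in some $Z_{\sigma\cup\{c\}}$ that contains $r_i$, where $c\notin\sigma$. The domain $\Lk_{\sigma\cup\{c\}}$ is on the list, and we show that $T$ is nested in it.

If $T$ is a direction $b$, then $b\neq c$, because $r_i\notin Z_b$. So $\{b\}*(\sigma\cup\{c\})$, as required. Otherwise $T=\Lk_\tau$ with $\tau\supsetneq\sigma$. The endpoints of $\gamma\cap Z_\tau$ are then $\pi_T(x)$ and $\pi_T(y)$, and both lie in $Z_c$. If $c\notin\tau$, this gives $d_T(x,y)\le1$, a contradiction. So $c\in\tau$, as required.
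\end{proof}

\begin{lem}
Axiom \textup{(H8)} holds.
\end{lem}

\begin{proof}
Suppose that $d_U(x,y)\le\kappa$ for all $U$, where $\kappa\geq1$. Let $\gamma$ be a geodesic from $\bar x$ to $\bar y$. If $\gamma$ meets $Z_\sigma$, then $\gamma\cap Z_\sigma$ joins $\pi_{\Lk_\sigma}(x)$ to $\pi_{\Lk_\sigma}(y)$. By Lemma~\ref{lem:cover} and downward induction on $|\sigma|$, its length is at most $\kappa^{n+1-|\sigma|}$. In particular, $|\gamma|\le\kappa^{n+1}$.

It now suffices to bound $d_X(x,y)$ in terms of $\kappa$ and $|\gamma|$, which we do by induction on $|\gamma|$. If $|\gamma|=0$, then every coordinate of $y-x$ is bounded, by Proposition~\ref{prop:height}(2).

Otherwise, let $e$ be the first edge of $\gamma$, and let $b\in B_{\bar x}-B_e$. Then $\gamma\cap Z_b=\{\bar x\}$, so $X_{e,\bar x}\subseteq\pi_b(y)$. Hence the $b$--coordinate of $x$ differs from that of $X_{e,\bar x}$ by an amount bounded in terms of $\kappa$. This holds for every coordinate that is constant on $X_{e,\bar x}$. So $x$ lies at bounded distance from $X_{e,\bar x}$, and therefore from a point $x'$ over the second vertex of $\gamma$.

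By (H1), the distances $d_U(x',y)$ are bounded in terms of $\kappa$. The inductive hypothesis bounds $d_X(x',y)$, and hence $d_X(x,y)$.
\end{proof}

This completes the proof of Proposition~\ref{prop:sufficient}, and so of Theorem~\ref{thm:technical}.

\end{document}
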